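\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\MK}{\mathcal{M}_4^{\mathrm{K}}}
\newcommand{\fMK}{\overline{\mathfrak{M}}{}_4^{\mathrm{K}}}
\newcommand{\fMG}{\overline{\mathfrak{M}}{}^{\mathrm{GIT}}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{A Short Proof of K-Moduli Wall-Crossing for Genus Four Curves}
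\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ascher, DeVleming, Luo, Liu and Zhao
that describes all K-moduli wall-crossings for $(3,3)$-curves on
$\bP^1\times\bP^1$. The adjoint linear system shows that a K-semistable pair
lies on a quadric or on a hypersurface $xw=z^2+f_{10}(x,y)$ in $\bP(1,1,5,9)$.
The walls then come from one toric formula, and the exceptional loci from the
weights on a deformation space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A moduli space of curves on a Fano surface has a K-moduli compactification for
each choice of a coefficient on the curve. As the coefficient varies, these
compactifications change by finitely many birational modifications, and it is
a basic problem to make the modifications explicit.

We consider $(3,3)$-curves on $\bP^1\times\bP^1$, which are the canonical models
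of general curves of genus four. For $c\in(0,\frac23)$, write $\MK(c)$ for the
stack of K-semistable pairs $(X,cD)$ that are $\bQ$-Gorenstein degenerations of
$(\bP^1\times\bP^1,cC)$ with $C$ of bidegree $(3,3)$, and $\fMK(c)$ for its good
moduli space. Put $\fMG=|\cO(3,3)|\git\Aut(\bP^1\times\bP^1)$ and
\[
X_{10}=V(xw-y^{10}-z^2)\subseteq\bP(1,1,5,9).
\]
At a wall $c_i$ there are morphisms
$\phi^\pm\colon\fMK(c_i\pm\epsilon)\to\fMK(c_i)$, and $E_i^\pm$ denote their
fibers over a center of the wall-crossing. Our aim is a new proof of the
following result.

\begin{theorem}[{\cite[Theorem 1.1]{ADLLZ}}]\label{thm:main}
For every $c\in(0,\frac23)$ the stack $\MK(c)$ is smooth and $\fMK(c)$ is
normal. Furthermore:
\begin{enumerate}
\item $\fMK(c)\cong\fMG$ for $0<c<\frac16$.
\item The walls in $(0,\frac23)$ are exactly
\[
(c_1,\dots,c_6)=\Bigl(\frac16,\ \frac13,\ \frac{16}{33},\ \frac12,\
\frac{11}{21},\ \frac{17}{30}\Bigr).
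\]
There are seven centers, two of them at $c_4$. The wall-crossings at $c_1$ and
$c_3$ are divisorial contractions, and the rest are flips. The exceptional loci
are those of Table~\ref{tab:walls}.
\item If $[(X,cD)]\in\MK(c)$, then $X$ is $\bP^1\times\bP^1$, $\bP(1,1,2)$,
$\bP(1,2,9)$ or $X_{10}$.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$i$&$c_i$&$\dim E_i^-$&$E_i^-$&$E_i^+$&$\dim E_i^+$\\\hline
$1$&$\frac16$&0&triple conic&$\bP(1,1,2)$, \ $s^3+f_4s+f_6$&8\\\hline
$2$&$\frac13$&1&double conics&$\bP(1,1,2)$, \ $uvs^2+(au^4+bv^4)s+f_6$&7\\\hline
$3$&$\frac{16}{33}$&0&separating $A_9$&$X_{10}$, \ $w-g(x,y)$&8\\\hline
$4$&$\frac12$&1&$A_8$&$\bP(1,2,9)$, \ $s^2+v^9+u^4g(u,v)$&7\\\hline
$4'$&$\frac12$&2&separating $A_7$&$\bP(1,1,2)$, \ $u^2s^2+v^4s+f_6$&6\\\hline
$5$&$\frac{11}{21}$&2&non-separating $A_7$&$\bP(1,2,9)$, \ $s^2+u^2v^8+u^6g(u,v)$&6\\\hline
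$6$&$\frac{17}{30}$&3&$A_6$&$\bP(1,2,9)$, \ $s^2+u^4v^7+u^8g(u,v)$&5\\\hline
\end{tabular}
\medskip
\caption{The seven wall-crossings.}\label{tab:walls}
\end{table}

The table has the following meaning. Each $E_i^\pm$ is irreducible. The points
of $E_i^+$ are the pairs of the listed form that are K-polystable at
$c_i+\epsilon$. The points of $E_i^-$ with surface $\bP^1\times\bP^1$ are dense
in $E_i^-$, and they are exactly the $(3,3)$-curves of the listed type. A
\emph{triple conic} is $3H$ with $H$ a smooth $(1,1)$-curve, and a \emph{double
conic} is $2H+H'$ with $H'$ a $(1,1)$-curve transverse to $H$. The other types
are reduced curves having the indicated singularity. A singular point is
\emph{separating} if normalizing it disconnects the curve.

The proof rests on two observations. The first is that $|K_X+D|$ behaves like
the canonical system of a curve. Either it embeds $X$ as a quadric, or $D$ is
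hyperelliptic and
\begin{equation}\label{eq:Xf}
X\cong X_f\coloneqq V\bigl(xw-z^2-f(x,y)\bigr)\subseteq\bP(1,1,5,9),
\qquad D=V(w),
\end{equation}
for a binary form $f$ of degree $10$. This proves (3). It also reduces the four
walls $c_3,\dots,c_6$ to one computation: they are the numbers
$\frac{5k-18}{12k-54}$ for $k=10,9,8,7$, with centers $f=x^{10-k}y^k$.

The second observation is that in each of the last five rows of
Table~\ref{tab:walls}, the equations for $E_i^+$ form the miniversal deformation
of an $A_n$-singularity of the center. They account for all the positive weights
in the deformation space of the center. The negative weights therefore preserve
that singularity and smooth the surface, and this identifies $E_i^-$.

\subsection{Prior and related work}
Theorem~\ref{thm:main}, including the seven centers and the equations in the
table, is due to Ascher--DeVleming--Luo--Liu--Zhao \cite{ADLLZ}. Their proof
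follows the treatment of plane quintics in \cite{ADL24}. It uses Fedorchuk's GIT
analysis \cite{Fed12}, the VGIT of $(2,3)$-complete intersections \cite{CMJL14}
and its comparison with K-moduli \cite{ADL23}, and classifications of log del
Pezzo surfaces of Picard rank one and of small index. It then treats the
degenerate $(3,3)$-curves one type at a time, computing an $S$-invariant and
constructing a degeneration by birational modifications of a threefold. None of
these steps is needed here. From \cite{ADLLZ} we keep the use of the complexity
one criterion and of local VGIT, and the idea of excluding further walls through
the least coefficient at which a pair is K-semistable. We do not revisit their
applications to K3 and del Pezzo surfaces.

Bounding singularities by normalized volumes, as in Lemmas~\ref{lem:local} and
\ref{lem:cartier}, is the method of \cite{ADL24,ADL23}. Deopurkar--Han
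\cite{DH21} found hyperelliptic curves on $\bP(1,2,9)$ and $X_{10}$ in the KSBA
compactification. Recovering a graded ring from that of a divisor is the
classical hyperplane section principle. Kim--Liu--Wang \cite{KLW24} study other
weighted hypersurfaces as double covers of weighted projective planes, and Pan
\cite{Pan24} locates walls by means of pairs with a torus action. Reading a flip
from the weights on a deformation space is familiar from the Hassett--Keel
program \cite{AFS16} and relies on Pinkham's work \cite{Pin74}.

\subsection{Outline of the paper}
In \S\ref{sec:prelim} we state the general results that we use. The pairs are
classified in \S\ref{sec:class}, and the walls are found in \S\ref{sec:walls}.
In \S\ref{sec:geometry} we determine the exceptional loci and finish the proof.

\subsection{Conventions and notations}
\begin{itemize}
\item The ground field is $\bC$, and $0<\epsilon\ll1$. Coefficients are
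rational; an irrational $c$ refers to the chamber containing it.
\item The coordinates are $[u:v:s]$ on $\bP(1,1,2)$ and $\bP(1,2,9)$, and
$[x:y:z:w]$ on $\bP(1,1,5,9)$. On $\bP(1,1,2)$, $f_j$ is a form of degree $j$ in
$u,v$.
\item The index $i$ runs through $1,2,3,4,4',5,6$, with $c_{4'}=c_4$.
\item A wall-crossing is a \emph{divisorial contraction} if $\phi^-$ is an
isomorphism and $\phi^+$ contracts a prime divisor. It is a \emph{flip}
(cf.\ \cite{Tha96}) if $\phi^\pm$ are small contractions and some $\phi^+$-ample
$\bQ$-divisor has $\phi^-$-antiample transform.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{K-stability}
For a divisorial valuation $\nu$ over a log Fano pair, let $A(\nu)$ be its log
discrepancy, $S(\nu)$ its expected vanishing order, and
$\beta(\nu)=A(\nu)-S(\nu)$.

\begin{theorem}\label{thm:K}
Let $(X,\Delta)$ be a klt log Fano surface pair.
\begin{enumerate}
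\item \textup{\cite{Fuj19,Li17}} It is K-semistable if and only if
$\beta(\nu)\ge0$ for all $\nu$. The Futaki invariant of a test configuration with
integral central fiber is a positive multiple of $\beta$ of the induced
valuation.
\item \textup{\cite[Proposition 4.6]{LL19}} If it is K-semistable and $\nu$ is
centered at a closed point, then $(K_X+\Delta)^2\le\frac94A(\nu)^2\vol(\nu)$.
\item \textup{\cite{LZ22,Zhu21}} A crepant finite Galois cover of $(X,\Delta)$
is K-semistable, or K-polystable, if and only if $(X,\Delta)$ is.
\item \textup{\cite{BB13,Ber16}} If it is toric and the Futaki character of the
torus vanishes, then it is K-polystable.
\item \textup{\cite{IS17}, \cite[Theorem 3.2]{Liu23}} Suppose that it is not
toric and has a nontrivial $\bG_m$-action with Futaki invariant zero. If
$\beta(\Gamma)>0$ for every invariant irreducible curve $\Gamma\subset X$ that is
not pointwise fixed, then it is K-polystable.
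\end{enumerate}
\end{theorem}

For our pairs $D\sim_\bQ-\frac32K_X$, so
\[
\beta_{X,cD}(\nu)=A_X(\nu)-c\,\nu(D)-(1-\tfrac32c)S_X(\nu)
\]
is an affine function of $c$. Hence the set of $c$ for which $(X,cD)$ is
K-semistable is an interval.

Let $\bP=\bP(d_0,d_1,d_2)$ be well formed, let $\Delta=\sum b_lV(g_l)$, and put
$\delta=d_0+d_1+d_2-\deg\Delta>0$. For $\xi\in\bZ^3$, let $\xi(g)$ be the least
$\xi$-weight of a monomial of $g$. This defines a toric valuation $\nu_\xi$,
which depends only on $\xi$ modulo $\bQ\cdot(d_0,d_1,d_2)$. For an irreducible
curve $\Gamma\subset\bP$ we have
\begin{equation}\label{eq:beta}
\beta(\Gamma)=1-\coeff_\Gamma\Delta-\frac{\delta}{3\deg\Gamma},
\qquad
\beta(\nu_\xi)=\sum_j\xi_j\Bigl(1-\frac{\delta}{3d_j}\Bigr)-\sum_lb_l\,\xi(g_l).
\end{equation}
The first formula holds because $\bP$ has Picard rank one. For the second,
normalize $\xi$ so that $\min\xi_j=0$. Then $A_\bP(\nu_\xi)=\sum\xi_j$, and
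$S(\nu_\xi)$ is the value of $\xi$ at the barycenter of the triangle
$\{m_j\ge0,\ \sum d_jm_j=\delta\}$ \cite[\S7]{BJ20}.

\subsection{K-moduli and wall-crossing}
We write $\Fut_c(\lambda)$ for the Futaki invariant of $(X,cD)$ along a
one-parameter subgroup $\lambda$ of $\Aut(X,D)$. It is affine in $c$.

\begin{theorem}[{\cite[Theorems 1.1, 1.2 and \S3]{ADL24}}]\label{thm:wall}
K-semistability is an open condition, and $\MK(c)$ has a proper good moduli space
whose points are the K-polystable pairs. The stack is locally constant in $c$
away from finitely many rational walls. There are open immersions
$\MK(c\pm\epsilon)\subseteq\MK(c)$, which induce projective morphisms $\phi^\pm$.

Suppose that $\MK(c)$ is smooth. Let $P$ be a K-polystable point, $G$ its
automorphism group, which is reductive, and $T$ its space of first order
deformations. Over \'etale neighborhoods of $[P]\in\fMK(c)$ and $0\in T\git G$,
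the stack $\MK(c)$ is isomorphic to $[T/G]$. The substacks $\MK(c\pm\epsilon)$
are the GIT semistable loci for the CM line bundles at $c\pm\epsilon$. That is,
$\tau\in T$ is K-unstable at $c\pm\epsilon$ exactly when
$\lim_{t\to0}\lambda(t)\tau$ exists for some $\lambda\colon\bG_m\to G$ with
$\Fut_{c\pm\epsilon}(\lambda)<0$.
\end{theorem}

The second paragraph is the local VGIT presentation of \cite{ADL24}, with the
smooth slice replaced by its tangent space by Luna's theorem.

A \emph{center} is a point of $\fMK(c)$ over which $\MK(c)$ and
$\MK(c\pm\epsilon)$ do not all agree. If $P$ is K-semistable at $c-\epsilon$,
then its Futaki character vanishes for two coefficients, hence for all, and the
three stacks agree near $[P]$. So \emph{the centers are the K-polystable pairs at
$c$ that are K-unstable at $c-\epsilon$.}

\section{Classification of degenerations of
\texorpdfstring{$\bP^1\times\bP^1$}{P1 x P1}}\label{sec:class}

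Let $[(X,cD)]\in\MK(c)$. Then $X$ is a klt del Pezzo surface with $K_X^2=8$, so
it is rational and $\bQ$-factorial. The relation $2D+3K_X\sim0$ specializes from
the general fiber of a smoothing.

\subsection{Local restrictions}

\begin{lemma}\label{lem:local}
Let $p\in X$ be a cyclic quotient singularity of order $r\ge2$, and let $g$ be
the equation of $D$ in eigencoordinates on the smooth cover. Then $g$ has order
at most $2$ for the weights $(1,1)$, and at most $5$ for the weights $(1,3)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the valuation with weights $(1,b)$, and suppose that
$\nu(g)\ge\frac32(1+b)$. Then $0<A(\nu)\le(1+b)(1-\frac32c)$ and
$\vol(\nu)=1/(br)$. Since $(K_X+cD)^2=8(1-\frac32c)^2$, Theorem~\ref{thm:K}(2)
gives $r\le 9(1+b)^2/(32b)$. For $b=1$ and $b=3$ this is less than $2$.
\end{proof}

\begin{lemma}\label{lem:cartier}
The divisor $D$ is Cartier and misses the non-Gorenstein points of $X$.
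\end{lemma}

\begin{proof}
By \cite[\S3]{KSB88}, the total space of a $\bQ$-Gorenstein smoothing of $X$ is
terminal, and a point of $X$ of index $n\ge2$ has type $\frac1{dn^2}(1,dna-1)$
with $\gcd(a,n)=1$. At a terminal threefold point, every $\bQ$-Cartier Weil
divisor is locally linearly equivalent to a multiple of the canonical divisor
\cite[Lemma 5.1]{Kaw88}. So near any $p\in X$ we have $D\sim mK_X$ for some
$m\in\bZ$. In particular $D$ is Cartier at the Gorenstein points.

Suppose that $p\in D$ has index $n\ge2$. Then $n$ divides $2m+3$, so $n\ge3$. As
$D\sim mK_X$, the equation $g(u,v)$ of $D$ is invariant under the subgroup
$\mu_{dn}$ that fixes $du\wedge dv$. This subgroup has weights $(1,-1)$, so its
only invariant monomial of degree $1$ or $2$ is $uv$. By Lemma~\ref{lem:local},
$uv$ occurs in $g$. Thus $D\sim-K_X$ near $p$. Now $2D+3K_X\sim0$ shows that
$K_X$ is Cartier at $p$, a contradiction.
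\end{proof}

\subsection{The adjoint linear system}

\begin{prop}\label{prop:class}
Either $X$ is a normal quadric in $\bP^3$ and $D$ is a cubic section, or $(X,D)$
has the form \eqref{eq:Xf}.
\end{prop}

\begin{proof}
Put $L=K_X+D$. Then $2L\sim-K_X$ and $3L\sim D$, so $L$ is ample with $L^2=2$.
Serre duality, Kawamata--Viehweg vanishing and Riemann--Roch for the Cartier
divisor $-D$ give
\[
h^0(L)=\chi(\cO_X(-D))=1+\tfrac12D\cdot L=4,\qquad\chi(\cO_D)=-3 .
\]
So $|L|$ maps $X$ rationally onto a nondegenerate surface or curve in $\bP^3$.

\smallskip
\emph{Case 1: the image is a surface.} Resolve the map by $\pi\colon Y\to X$, and
write $\pi^*L\sim_\bQ M+N$, where $M$ is the pullback of a plane and $N\ge0$. Then
\[
2=L^2\ge\pi^*L\cdot M\ge M^2\ge2 .
\]
Hence $\pi^*L\cdot N=M\cdot N=0$. So $N$ is $\pi$-exceptional with $N^2=0$, which
means that $N=0$. The map therefore descends to a finite birational morphism from
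$X$ onto an irreducible quadric. Such a quadric is normal, so this is an
isomorphism. The Cartier divisor $D\sim3L$ is a cubic section.

\smallskip
\emph{Case 2: the image is a curve.} Its degree is at least $3$. As $X$ is
rational, $L\sim mF+N$, where $m\ge3$, $N\ge0$, and $F$ is a general member of a
linear pencil without fixed components. Thus $0<L\cdot F\le\frac23$, and the Hodge
index theorem gives
\begin{equation}\label{eq:hodge}
F^2\le\tfrac12(L\cdot F)^2\le\tfrac29 .
\end{equation}
We claim that $L\sim3F$ and that the pencil has no base point on $D$.

Let $\pi\colon Y\to X$ be the minimal resolution and $F'$ the strict transform of
$F$. For every exceptional $\bQ$-divisor $Z$ we have $(F'+Z)^2\le F^2$. In
particular the nonnegative integer $F'^2$ is zero, so the pencil is free on $Y$
and $K_Y\cdot F'$ is even. Since $-\frac43\le K_X\cdot F<0$, the curve $F'$ meets
some exceptional curve. Let $\Gamma$ be any exceptional curve that it meets, and
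put $\Gamma^2=-b$. Then
\begin{equation}\label{eq:b}
F^2\ge(F'+\tfrac1b\Gamma)^2\ge\tfrac1b ,
\end{equation}
so $b\ge5$. The base points of the pencil on $X$ are therefore non-Gorenstein,
and by Lemma~\ref{lem:cartier} they do not lie on $D$.

The coefficient of $\Gamma$ in the effective divisor $\pi^*K_X-K_Y$ is at least
$1-\frac2b$, by adjunction. It is at most $\frac23$, because $X$ is klt and
$3K_X\sim-2D$ is Cartier. Hence $b\le6$, and \eqref{eq:hodge} and \eqref{eq:b}
give $(L\cdot F)^2\ge\frac13$. Since $3L\cdot F=D\cdot F$ is an integer, we get
$L\cdot F=\frac23$. This forces $m=3$ and $N=0$, and proves the claim.

So $F$ is ample, $K_X\sim-6F$ and $D\sim9F$. The pencil restricts to a finite
morphism $\varphi\colon D\to\bP^1$ of degree $D\cdot F=2$, which is flat because
$D$ is Cohen--Macaulay. The trace splits $\varphi_*\cO_D$, and $\chi(\cO_D)=-3$
gives $\varphi_*\cO_D=\cO\oplus\cO(-5)$. Let $R=\bigoplus_jH^0(X,jF)$, and let
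$w\in R_9$ define $D$. Vanishing and duality give $H^1(X,jF)=0$ for all
$j\in\bZ$, so
\[
R/(w)=\bigoplus_{j\ge0}H^0(D,\varphi^*\cO(j))=\bC[x,y,z]/(z^2+f(x,y)),
\]
where $x,y,z$ have degrees $1,1,5$. It follows that
$R=\bC[x,y,z,w]/(z^2+f-\ell w)$ for a linear form $\ell(x,y)$. If $\ell=0$, then
$X$ is a normal cone over $D$. Then $D$ is smooth of genus four and $X$ is
irrational, which is false. So we may take $\ell=x$.
\end{proof}

Write $f=\alpha y^{10}+xh(x,y)$ and replace $w$ by $w+h$. This turns $X_f$ into
$V(xw-z^2-\alpha y^{10})$ and $D$ into $V(w+h)$. If $\alpha\ne0$, then
$X_f\cong X_{10}$. If $\alpha=0$, then $[x:y:z:w]=[u^2:v:us:s^2]$ gives
\begin{equation}\label{eq:129}
(X_f,D)\cong\bigl(\bP(1,2,9),\ V(s^2+h(u^2,v))\bigr).
\end{equation}
This proves Theorem~\ref{thm:main}(3).

\subsection{Deformations}
The next argument is standard; compare \cite[Theorem 2.21]{ADL23}.

\begin{cor}\label{cor:smooth}
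Let $(X,D)$ be a pair of either form in Proposition~\ref{prop:class}, not
necessarily K-semistable. Its $\bQ$-Gorenstein deformation space is smooth, and
is smooth over the product of the $\bQ$-Gorenstein deformation spaces of the
singularities of $X$. A general deformation is a smooth $(3,3)$-curve on
$\bP^1\times\bP^1$. In particular $\MK(c)$ is smooth of dimension $9$, and
$\fMK(c)$ is normal.
\end{cor}

\begin{proof}
The singularities of $X$ are of type $A_1$ or $\frac19(1,2)$. Both are
$\bQ$-Gorenstein smoothable and unobstructed, and $X$ has no local-to-global
obstructions \cite[Proposition 3.1]{HP10}. The obstructions to extending the
Cartier divisor $D$ lie in $H^1(\cO_D(D))$, which vanishes because
$H^1(\cO_X(D))=H^2(\cO_X)=0$. A general deformation $X_t$ is a smooth del Pezzo
surface of degree $8$ with $-K_{X_t}\equiv2(K_{X_t}+D_t)$, so it is
$\bP^1\times\bP^1$. The dimension is $15-6=9$. Finally, the good moduli space of
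a smooth stack is normal.
\end{proof}

\section{The walls and their centers}\label{sec:walls}

\subsection{Normal forms}
Table~\ref{tab:forms} defines seven families of pairs. In the first three rows
$X=\bP(1,1,2)$ and the equation is that of $D$. In the last row the pair is
\eqref{eq:Xf}, with $k=10,9,8,7$ for $i=3,4,5,6$ respectively. Let $W_i$ be the
vector space of the terms in square brackets. We call the pairs that it
parametrizes the \emph{members} of $W_i$, and write $P_i$ for the member
$0\in W_i$. By the coordinate changes in and before \eqref{eq:129}, the members
of $W_i$ are, up to isomorphism, the pairs in column $E_i^+$ of
Table~\ref{tab:walls}. The surface is constant along each $W_i$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|}
\hline
$i$&equation&$\dim W_i$&$\xi$&$\beta(\nu_\xi)$\\\hline
$1$&$s^3+[f_4s+f_6]$&$12$&$-(0,0,1)$&$2c-\frac13$\\\hline
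$2$&$uvs^2+[(au^4+bv^4)s+f_6]$&$9$&$-(0,0,1)$&$c-\frac13$\\\hline
$4'$&$u^2s^2+v^4s+[f_6]$&$7$&$-(0,1,4)$&$2c-1$\\\hline
$3,4,5,6$&$f=x^{10-k}y^k+\bigl[\sum_{j=0}^{k-2}a_jx^{10-j}y^j\bigr]$&$k-1$
&$-(0,2,2k)$&$\frac{(12k-54)c-(5k-18)}{9}$\\\hline
\end{tabular}
\medskip
\caption{The seven families.}\label{tab:forms}
\end{table}

\begin{lemma}\label{lem:forms}
If $[(X,cD)]\in\MK(c)$ and $X$ is singular, then $(X,D)$ is isomorphic to a
member of some $W_i$.
\end{lemma}

\begin{proof}
Let $X=\bP(1,1,2)$ and $D=V(f_0s^3+f_2s^2+f_4s+f_6)$. If $f_0\ne0$, complete the
cube to reach $W_1$. Otherwise $f_2\ne0$, by Lemma~\ref{lem:local} at the vertex.
If $f_2=uv$, a translation of $s$ by a quadratic form leads to $W_2$. If
$f_2=u^2$, apply Lemma~\ref{lem:local} with weights $(1,3)$ on $(v,u)$. It shows
that $v^4$ occurs in $f_4$. Rescale $v$, remove $uv^3$ from $f_4$ by translating
$v$, and remove the multiples of $u^2$ by translating $s$. This leads to
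$W_{4'}$.

Now let $X=X_f$, and let $k$ be the degree of $f$ in $y$. If $k\le6$ or $f=0$,
then $u^6$ divides $h(u^2,v)$ in \eqref{eq:129}. This contradicts
Lemma~\ref{lem:local} at $[0:1:0]$, with weights $(1,3)$ on $(u,s)$. So $k\ge7$,
and rescaling and translating $y$ gives the last row of the table.
\end{proof}

\subsection{K-stability of the seven families}
To a member $(X,D)$ of $W_i$ we attach a pair $(\bP,\Delta)$ on a weighted
projective plane. For $i=1,2,4'$ it is $(X,cD)$ itself, and $\delta=4-6c$. In the
other cases it is the crepant quotient of $(X,cD)$ by $z\mapsto-z$, namely
\[
\bP=\bP(1,1,9)_{[x:y:w]},\qquad\Delta=\tfrac12V(xw-f)+cV(w),\qquad\delta=6-9c .
\]
By Theorem~\ref{thm:K}(3), we may test K-stability on $(\bP,\Delta)$.

Take $\xi$ as in Table~\ref{tab:forms}. The terms defining $P_i$ have equal
$\xi$-weight, and the bracketed terms have larger weight. So $\xi$ defines a
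one-parameter subgroup $\lambda_i$ of $\Aut(P_i)$, with weight $-k$ on $z$ in the
last row, which acts on $W_i$ with positive weights. It degenerates every member
to $P_i$, and this test configuration induces the valuation $\nu_\xi$ on $\bP$.
Formula \eqref{eq:beta} gives the last column of the table. For example, in the
last row
\[
\beta(\nu_\xi)=-2(3c-1)-2k\bigl(\tfrac79+\tfrac c3\bigr)+k+2kc .
\]
In every row, $\beta(\nu_\xi)$ is a positive multiple of $c-c_i$. Therefore
\begin{equation}\label{eq:fut}
\Fut_c(\lambda_i)\ \text{ has the sign of }\ c-c_i .
\end{equation}

\begin{lemma}\label{lem:poly}
The pair $P_i$ is K-polystable at $c_i$.
\end{lemma}

\begin{proof}
The pairs $P_1$ and $P_2$ are toric, with boundary coefficients less than $1$.
The Futaki character vanishes on $\lambda_i$ by \eqref{eq:fut}. It vanishes on
$(u,v)\mapsto(tu,t^{-1}v)$ by the symmetry $u\leftrightarrow v$. So
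Theorem~\ref{thm:K}(4) applies.

In the other cases $D$ has, in orbifold charts, only $A_n$-singularities with
$n\le9$. Their log canonical thresholds are at least $\frac35>c_i$, so the pair
is klt. Two components of $\Delta$ are tangent at the smooth point $[1:0:0]$, so
$(\bP,\Delta)$ is not toric. By \eqref{eq:fut} and Theorem~\ref{thm:K}(5), it
remains to evaluate $\beta(\Gamma)$ from \eqref{eq:beta}.

For $i=4'$ we have $\delta=1$ and coefficients $\frac12$, so
$\beta(\Gamma)\ge\frac16$ for every curve $\Gamma$. For $i=3,4,5,6$ we have
$\delta<2$ and coefficients less than $\frac23$. Hence $\beta(\Gamma)>0$ if
$\Gamma$ is not a component of $\Delta$, or if $\deg\Gamma\ge9$. This leaves only
$\Gamma=V(x)$ with $k\le9$, for which $\beta(\Gamma)=3c_i-\frac32$. This number is
positive for $k=7,8$. For $k=9$ the curve $V(x)$ is pointwise fixed.
\end{proof}

\begin{prop}\label{prop:centers}
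A pair lies in $\MK(c)\setminus\MK(c-\epsilon)$ if and only if it is isomorphic
to a member of some $W_i$ with $c_i=c$. The centers are exactly the seven points
$[P_i]\in\fMK(c_i)$.
\end{prop}

\begin{proof}
Every member of $W_i$ lies in $\MK(c_i)$ and maps to $[P_i]$, by
Corollary~\ref{cor:smooth}, Lemma~\ref{lem:poly} and openness. It is K-unstable
for $c<c_i$, by \eqref{eq:fut}. So its interval of K-semistability begins at
$c_i$. By Lemma~\ref{lem:forms}, any other pair in $\MK(c)$ has surface
$\bP^1\times\bP^1$. This surface is K-semistable, so the interval begins at $0$.
Both assertions follow.
\end{proof}

\subsection{GIT and the first chamber}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
We use the usual comparison argument, as in \cite{ADL24,ADL23}. Let $c<\frac16$.
By Lemma~\ref{lem:forms} and \eqref{eq:fut}, only $\bP^1\times\bP^1$ occurs. So
$\MK(c)$ is an open substack of $[\,|\cO(3,3)|/\Aut(\bP^1\times\bP^1)]$. It is
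nonempty, since it contains the small smoothings of $P_1$.

A one-parameter subgroup of $\SL_2\times\SL_2$ induces a monomial valuation
$\nu$, with weights $a,b\ge0$ in suitable affine coordinates. On
$\bP^1\times\bP^1$ we have $A(\nu)=S(\nu)=a+b$. For a $(3,3)$-curve $C$ this gives
\begin{equation}\label{eq:HM}
\beta_{\bP^1\times\bP^1,\,cC}(\nu)=c\bigl(\tfrac32(a+b)-\nu(C)\bigr),
\end{equation}
which is $c$ times the Hilbert--Mumford weight. Thus K-semistable curves are GIT
semistable, and K-polystable curves are GIT polystable. We obtain an injective
dominant morphism $\fMK(c)\to\fMG$ from a proper variety to a normal one. By
Zariski's main theorem it is an isomorphism.
\end{proof}

\section{Geometry of the wall-crossings}\label{sec:geometry}

\subsection{The deformation spaces of the centers}
Fix $i$. Write $P_i=(X,D)$, and let $G$ and $T$ be as in
Theorem~\ref{thm:wall}, so that $\dim T=9+\dim G$. Decompose
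$T=T_+\oplus T_0\oplus T_-$ by the signs of the weights of $\lambda_i$.

For $i=1$ we have $G=\GL_2/\{\pm1\}$, acting on $u,v$, and we let $G'$ be the
image of $\SL_2$. For $i=2$, the group $G$ is the stabilizer of $V(uv)$ in
$\GL_2/\{\pm1\}$, and we let $G'$ be the image of the diagonal torus of $\SL_2$.
In the other cases we put $G'=1$. The Futaki character vanishes on $G'$ for all
$c$.

\begin{prop}\label{prop:T}
With this notation:
\begin{enumerate}
\item $G^0$ is generated by $G'$ and $\lambda_i$, and $G'$ acts trivially on
$T_-$;
\item $T_0=0$, and the Kodaira--Spencer map identifies $W_i$ with $T_+$;
\item a general point of $T_-$ has surface $\bP^1\times\bP^1$, and at every point
of $T_-$ with this surface the curve has the type listed in row $i$ of
Table~\ref{tab:walls}.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{The cases $i=1,2$.} The space $T$ is an extension of the one-dimensional
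deformation space of the cone by the degree $6$ part of the Jacobian ring of the
equation of $D$. That part is $W_1$ for $s^3$, and $W_2\oplus\bC s^3$ for
$uvs^2$. Embed the cone in $\bP^3$ by $(x_0,x_1,x_2,s)=(u^2,uv,v^2,s)$. The
directions complementary to $W_i$ are then given by the $G$-equivariant family
\begin{equation}\label{eq:conics}
V(x_0x_2-x_1^2-\alpha s^2),\qquad\text{with the curve }\ V(s^3)
\ \text{ or }\ V\bigl(s^2(x_1+\gamma s)\bigr).
\end{equation}
The parameters $\alpha$ and $\gamma$ are fixed by $G'$, and have
$\lambda_i$-weights $-2$ and $-1$. So this is the family over $T_-$. For
$\alpha\ne0$ it consists of triple or double conics on a smooth quadric.

\smallskip
\emph{The other five cases.} Set $k=8$ if $i=4'$. In the chart $u=1$ or $x=1$,
which is an affine plane, the members of $W_i$ are the curves
\[
s^2+v^4s+\sum_{j=0}^{6}a_jv^j=0\qquad\text{or}\qquad
z^2+y^k+\sum_{j=0}^{k-2}a_jy^j=0 .
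\]
So $D$ has an $A_{k-1}$-singularity at the origin $p$, and \emph{$W_i$ is the
base of its miniversal deformation}.

The reductive group $G^0$ fixes $p$. It acts faithfully on the tangent plane at
$p$ and preserves the tangent line of $D$, so it is a torus. It does not have
rank two, because $D$ does not have normal crossings at $p$. This proves (1).

Restricting deformations of $P_i$ to the germ $(D,p)$ gives a map
$\kappa\colon(T,0)\to(W_i,0)$ of formal deformation spaces, which can be chosen
$\lambda_i$-equivariant \cite{Pin74}. Its differential is left inverse to the
Kodaira--Spencer map, so $W_i$ embeds in $T_+$. On the other hand, the points of
$T_+\oplus T_0$ are K-unstable at $c_i-\epsilon$, by \eqref{eq:fut}. By
Proposition~\ref{prop:centers}, those near $0$ represent members of $W_i$, and so
lie over $[P_i]$. Hence $T_0=0$. Counting isomorphism classes then gives
$\dim T_+-1\le\dim W_i-1$. This proves (2).

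By Corollary~\ref{cor:smooth}, $T$ surjects onto the first order
$\bQ$-Gorenstein deformations of the singularities of $X$. This map vanishes on
$T_+=W_i$, along which the surface is constant. So it is surjective on $T_-$, and
a general point of $T_-$ has surface $\bP^1\times\bP^1$.

The weights of $T_-$ and $W_i$ have opposite signs, so the equivariant map
$\kappa$ vanishes on $T_-$. Thus the family of germs at $p$ is trivial along
$T_-$ near $0$. Every orbit in $T_-$ comes arbitrarily close to $0$, so all the
curves in $T_-$ are reduced and have an $A_{k-1}$-singularity. Normalizing this
trivial family of germs gives a flat proper family of reduced curves, whose
number of connected components is constant. So the singularity is separating if
and only if $p$ is separating on $D$. For $i=3$ and $i=4'$, the two components of
$D$ meet only at $p$. For $i=5$, the two components of $z^2+x^2y^8=0$ also meet
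at $x=z=0$. This proves (3).
\end{proof}

\subsection{Curves with an \texorpdfstring{$A_n$}{An}-singularity}
The only fact that we need about GIT stability of particular curves is the
following special case of \cite{Fed12}. We include a proof.

\begin{lemma}\label{lem:An}
Let $C$ be a reduced $(3,3)$-curve with an $A_n$-singularity $p$, where $n\ge6$.
Then $p$ is its only singularity of type $A_m$ with $m\ge6$, and $C$ is GIT
stable.
\end{lemma}

\begin{proof}
Seminormalizing an $A_m$-point lowers the arithmetic genus by
$\lfloor m/2\rfloor$ and keeps the curve connected. Since $p_a(C)=4$, the first
claim follows.

Suppose that $C$ contains a ruling $R$. Then $p\notin R$, because
$R\cdot(C-R)=3$, while two branches at $p$ would meet with multiplicity at least
$4$. So $p$ is an $A_n$-point of $C-R$. This is impossible, as $p_a(C-R)=2$.

Suppose that $C$ has a point $q$ of multiplicity at least $3$. Choose a
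$(1,1)$-curve $H$ containing $q$, $p$ and the tangent direction of $C$ at $p$.
If $H$ and $C$ had no common component, then $6=H\cdot C\ge3+4$. As $C$ contains
no ruling, $H$ is therefore a smooth component of $C$. But then
$4=H\cdot(C-H)\ge2+4$, a contradiction.

If $C$ were not GIT stable, then \eqref{eq:HM} would be nonpositive for some
$(a,b)\ne(0,0)$. For $a=b$ this gives a point of multiplicity at least $3$, and
for $a\ne b$ it gives a ruling in $C$.
\end{proof}

\subsection{The exceptional loci}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Smoothness and normality are Corollary~\ref{cor:smooth}, and (1) and (3) were
proved above. Proposition~\ref{prop:centers} gives the walls and the centers, and
$\phi^\pm$ are isomorphisms away from the centers. It remains to describe the
fibers $E_i^\pm$ over $[P_i]$.

By Proposition~\ref{prop:T}, $T\git G'=(T_+\git G')\times T_-$. The remaining
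$\bG_m$ acts with positive weights on the first factor and negative weights on
the second. By Theorem~\ref{thm:wall} and \eqref{eq:fut}, the unstable locus is
the first factor at $c_i-\epsilon$ and the second factor at $c_i+\epsilon$. Hence
\[
E_i^-=(T_-\setminus0)/G,\qquad E_i^+=\bigl((T_+\git G')\setminus0\bigr)/G .
\]
Both are irreducible. By Proposition~\ref{prop:centers}, the points of $E_i^+$
are the members of $W_i$ that are K-polystable at $c_i+\epsilon$. A general point
of $T_+=W_i$ has a closed $G'$-orbit and finite stabilizer; for $i=1,2$ this holds
already for a general sextic $f_6$. Therefore
\[
\dim E_i^+=\dim W_i-\dim G,\qquad \dim E_i^-=\dim T_--1=8-\dim E_i^+ .
\]
Since $\dim G$ is $4$ for $i=1$, is $2$ for $i=2$, and is $1$ otherwise, these are
the dimensions in Table~\ref{tab:walls}.

For $i=1,3$, the birational morphism $\phi^-$ is bijective with normal target,
hence an isomorphism, and $E_i^+$ is a prime divisor. In the other cases
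$\phi^+$ and $\phi^-$ are small contractions. The two sides are local GIT
quotients for opposite characters, so the CM line bundle at $c_i+\epsilon$ is
$\phi^+$-ample and $\phi^-$-antiample. These wall-crossings are thus flips.

By Proposition~\ref{prop:T}(3), the points of $E_i^-$ with surface
$\bP^1\times\bP^1$ are dense and are curves of the listed type. We must still show
that every curve of that type occurs. For a triple or double conic, let $s$ be
the equation of the plane of $H$, and complete the square in $s$ in the equation
of the quadric. A linear change of $x_0,x_1,x_2$ then puts the pair in the form
\eqref{eq:conics}.

Finally, let $C$ be of one of the other five types. By Lemma~\ref{lem:An} and
part (1), it is K-polystable for $c<\frac16$. Its log canonical threshold is at
most $\frac12+\frac17<\frac23$, so it is K-unstable for $c$ near $\frac23$. A
K-polystable pair stays K-polystable across a wall unless it lies over a center.
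Hence $C$ is a point of some $E_j^-$, and so it has the type of row $j$. Since
$C$ is reduced, $j\ne1,2$. By Lemma~\ref{lem:An}, $C$ has only one of the
remaining five types. So $j=i$.
\end{proof}

\begin{thebibliography}{CMJL14}

\bibitem[ADL23]{ADL23} K.~Ascher, K.~DeVleming and Y.~Liu,
\emph{K-moduli of curves on a quadric surface and K3 surfaces},
J. Inst. Math. Jussieu \textbf{22} (2023); arXiv:2006.06816.

\bibitem[ADL24]{ADL24} K.~Ascher, K.~DeVleming and Y.~Liu,
\emph{Wall crossing for K-moduli spaces of plane curves},
Proc. Lond. Math. Soc. \textbf{128} (2024); arXiv:1909.04576.

\bibitem[ADL$^+$26]{ADLLZ} K.~Ascher, K.~DeVleming, H.~Luo, Y.~Liu and J.~Zhao,
\emph{Birational geometry of K-moduli spaces of genus four curves},
arXiv:2611.10415.

\bibitem[AFS16]{AFS16} J.~Alper, M.~Fedorchuk and D.~I.~Smyth,
\emph{Singularities with $\bG_m$-action and the log minimal model program for
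$\overline{M}_g$}, J. Reine Angew. Math. \textbf{721} (2016); arXiv:1010.3751.

\bibitem[BB13]{BB13} R.~Berman and B.~Berndtsson,
\emph{Real Monge--Amp\`ere equations and K\"ahler--Ricci solitons on toric log
Fano varieties}, Ann. Fac. Sci. Toulouse Math. \textbf{22} (2013).

\bibitem[Ber16]{Ber16} R.~Berman,
\emph{K-polystability of $\bQ$-Fano varieties admitting K\"ahler--Einstein
metrics}, Invent. Math. \textbf{203} (2016).

\bibitem[BJ20]{BJ20} H.~Blum and M.~Jonsson,
\emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020).

\bibitem[CMJL14]{CMJL14} S.~Casalaina-Martin, D.~Jensen and R.~Laza,
\emph{Log canonical models and variation of GIT for genus four canonical curves},
J. Algebraic Geom. \textbf{23} (2014); arXiv:1203.5014.

\bibitem[DH21]{DH21} A.~Deopurkar and C.~Han,
\emph{Stable log surfaces, admissible covers, and canonical curves of genus 4},
Trans. Amer. Math. Soc. \textbf{374} (2021); arXiv:1807.08413.

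\bibitem[Fed12]{Fed12} M.~Fedorchuk,
\emph{The final log canonical model of the moduli space of stable curves of genus
four}, Int. Math. Res. Not. (2012); arXiv:1106.5012.

\bibitem[Fuj19]{Fuj19} K.~Fujita,
\emph{A valuative criterion for uniform K-stability of $\bQ$-Fano varieties},
J. Reine Angew. Math. \textbf{751} (2019).

\bibitem[HP10]{HP10} P.~Hacking and Y.~Prokhorov,
\emph{Smoothable del Pezzo surfaces with quotient singularities},
Compos. Math. \textbf{146} (2010).

\bibitem[IS17]{IS17} N.~Ilten and H.~S\"u\ss,
\emph{K-stability for Fano manifolds with torus action of complexity 1},
Duke Math. J. \textbf{166} (2017).

\bibitem[Kaw88]{Kaw88} Y.~Kawamata,
\emph{Crepant blowing-up of 3-dimensional canonical singularities and its
application to degenerations of surfaces}, Ann. of Math. \textbf{127} (1988).

\bibitem[KLW24]{KLW24} I.-K.~Kim, Y.~Liu and C.~Wang,
\emph{Wall-crossing for K-moduli spaces of certain families of weighted
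projective hypersurfaces}, arXiv:2406.07907.

\bibitem[KSB88]{KSB88} J.~Koll\'ar and N.~I.~Shepherd-Barron,
\emph{Threefolds and deformations of surface singularities},
Invent. Math. \textbf{91} (1988).

\bibitem[Li17]{Li17} C.~Li,
\emph{K-semistability is equivariant volume minimization},
Duke Math. J. \textbf{166} (2017).

\bibitem[Liu23]{Liu23} Y.~Liu,
\emph{K-stability of Fano threefolds of rank 2 and degree 14 as double covers},
Math. Z. \textbf{303} (2023).

\bibitem[LL19]{LL19} C.~Li and Y.~Liu,
\emph{K\"ahler--Einstein metrics and volume minimization},
Adv. Math. \textbf{341} (2019).

\bibitem[LZ22]{LZ22} Y.~Liu and Z.~Zhu,
\emph{Equivariant K-stability under finite group action},
Internat. J. Math. \textbf{33} (2022).

\bibitem[Pan24]{Pan24} L.~Pan,
\emph{Wall crossing for K-moduli space of degree 5 pairs}, arXiv:2411.03985.

\bibitem[Pin74]{Pin74} H.~Pinkham,
\emph{Deformations of algebraic varieties with $\bG_m$ action},
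Ast\'erisque \textbf{20} (1974).

\bibitem[Tha96]{Tha96} M.~Thaddeus,
\emph{Geometric invariant theory and flips},
J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem[Zhu21]{Zhu21} Z.~Zhuang,
\emph{Equivariant K-stability and optimal destabilization},
Invent. Math. \textbf{226} (2021).

\end{thebibliography}

\end{document}
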